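\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}

\def\End{\mathop{\rm End}\nolimits}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\RR}{{\mathcal{R}}}

\begin{document}
\title{Generic zero modes on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac operator on a closed surface, coupled to a connection with compact connected semisimple gauge group $G$ in an irreducible representation. When the representation is orthogonal the mod 2 index may force a zero mode. We prove that, once the genus exceeds a bound depending only on $G$, a generic metric and connection have no other zero modes, whatever the representation, spin structure or topological type. The proof degenerates the surface to a collection of tori and pairs off their zero modes by means of Lie algebra cohomology and the parity of Kostant's partition function.
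\end{abstract}

\section{Introduction}
An index theorem gives a lower bound for the number of solutions of a Dirac equation, and it is a long-standing expectation that the bound is attained for generic data. For the uncoupled operator and a generic metric this was proved by Maier \cite{Maier} in low dimensions and by Ammann, Dahl and Humbert \cite{ADH} in general. For the operator coupled to a Hermitian vector bundle, Anghel \cite{Anghel} proved it in dimensions up to four by varying over \emph{all} unitary connections. Wittmann \cite{Witt} discusses the same expectation for Dirac operators along maps from a surface.

In a gauge theory there is less freedom. The connection takes values in the Lie algebra of a fixed group $G$, while the spinors lie in a representation $V$ which may be as large as we please. On a surface the restriction is severe, for the zero modes depend only on a Riemann surface and a holomorphic principal bundle. We thus have finitely many parameters with which to deal with infinitely many representations. In algebraic geometry this is the question of whether the determinant, or Pfaffian, section attached to $V$ and a theta characteristic is non-zero on the moduli space of principal bundles \cite{LS},\cite{BM}. In two-dimensional gauge theory, where the mod 2 index plays a prominent role \cite{CJTU}, it asks whether that index accounts for all the unavoidable zero modes.

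The answer is known for particular representations. Laszlo and Sorger \cite{LS} and Beauville \cite{Beau} treat the vector representation of $SO(n)$, and Hitchin \cite{Hit} the adjoint representation of $SU(n)$. Arbitrary representations are studied by Wang and Wen \cite{WW} in connection with the stability of sheaves on the moduli space. In general something more than the index must enter, since on a torus the expectation is false by the whole multiplicity of the zero weight.

We shall show that there is a number $g_0$, depending on $G$ alone, such that in genus $g\ge g_0$ the expectation is correct for every irreducible representation. Two limitations should be stated at once. The number $g_0$ which the proof provides is very large, and we do not decide what happens for $2\le g<g_0$. Also the conformal structure has to be generic, whereas the results for the vector and adjoint representations just quoted concern a fixed curve.

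Parity governs the proof as well as the statement. When tori are joined by thin necks their zero modes are paired by a skew form built from a few elements of the group, and we need a form of this kind which is almost non-degenerate on a weight space of arbitrarily large dimension. Kostant's multiplicity formula expresses that dimension with unbounded coefficients, but for the existence of a skew form only the parity of the coefficients matters, and this is piecewise periodic.

The next section states the theorem, and Section \ref{join} reduces it to linear algebra. In Section \ref{tame} we determine a class of skew forms which can be produced with a bounded number of necks, and in Section \ref{weights} we find the required form in this class. The last section has some examples in low genus.

\section{Zero modes}
Let $G$ be a compact connected semisimple Lie group with complexification $G^c$. On a closed oriented surface $C$ of genus $g$ take a spin structure and a principal $G$-bundle, whose topological type is an element of $\pi_1(G)$. A metric makes $C$ into a Riemann surface with a square root $K^{1/2}$ of its canonical bundle, and the spin structure is called even or odd according to the parity of $\dim H^0(C,K^{1/2})$. A connection defines a holomorphic principal $G^c$-bundle, and every such bundle arises in this way.

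A unitary representation $V$ now gives a holomorphic vector bundle $E$ of degree zero, and the zero modes of positive chirality are the holomorphic sections of $E\otimes K^{1/2}$. We write
\[ h(V)=\dim H^0(C,E\otimes K^{1/2}). \]
The ordinary index is zero. However, if $V$ is \emph{orthogonal}, meaning that it has an invariant non-degenerate symmetric bilinear form, then $h(V)$ mod 2 is a deformation invariant \cite{Atiyah},\cite{Mum}. This is the mod 2 index, and it is equal to $\dim V\cdot \dim H^0(C,K^{1/2})+w_2(E)$ (see \cite{Beau}).

\begin{thm}\label{main}
There is an integer $g_0=g_0(G)$ with the following property. Fix a surface of genus $g\ge g_0$, a spin structure and a principal $G$-bundle, and let $V$ be any irreducible representation of $G$. Then for an open dense set of pairs consisting of a metric and a connection:
\begin{enumerate}
\item if $V$ is not orthogonal, $h(V)=0$;
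\item if $V$ is orthogonal, $h(V)$ is $0$ or $1$, as given by the mod 2 index.
\end{enumerate}
\end{thm}

There are countably many representations, so a residual set of pairs has this property for all $V$ simultaneously. For such a pair the number of zero modes in a reducible representation is the number of its irreducible orthogonal summands of odd index.

To prove the theorem it is enough to find, for each $V$, each parity and each topological type, a single example with $h(V)=0$, respectively $h(V)\le 1$. Indeed, orientation-preserving diffeomorphisms act transitively on the spin structures of given parity and preserve the topological type, so the example can be placed on the given surface. The condition is open by semicontinuity. If we describe conformal structures by Beltrami differentials $\mu$, the operator is locally $\nabla_{\bar z}-\mu\nabla_z-\frac12\partial_z\mu$, acting on a fixed bundle. It depends polynomially on the parameter along the segment joining any pair $(\mu,\nabla)$ to the example, so its kernel has the minimal dimension at all but finitely many points of the segment. This gives density.

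\begin{rmk}
By semicontinuity in algebraic families the conclusion also holds for a general spin curve of either parity and a general $G^c$-bundle of any topological type. So on a general curve of genus $g\ge g_0$, the Pfaffian section of an irreducible orthogonal representation is non-zero on every component of the moduli stack where the mod 2 index vanishes.
\end{rmk}

\section{Joining tori}\label{join}
On a torus with flat coordinate $u$, a spin structure is a flat line bundle with local section $\sqrt{du}$ and holonomy $(\epsilon_1,\epsilon_2)$, where $\epsilon_i=\pm1$. It is odd when both signs are positive. A commuting pair $a,b\in G$ defines a flat $G$-bundle. Holomorphic sections of a flat unitary bundle are covariant constant, so the zero modes are $v\sqrt{du}$ with $v$ in the subspace
\[ \{v\in V: av=\epsilon_1v,\ bv=\epsilon_2v\}. \]

Take $r$ such tori, with subspaces $Z_1,\dots,Z_r$, and put $Z=Z_1\oplus\dots\oplus Z_r\subseteq V^r$. For an operator $M$ on $V^r$ we write $M_Z:Z\rightarrow Z$ for its restriction to $Z$ followed by orthogonal projection. By a \emph{neck} we mean an operator of the form
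\[ c\,(\gamma E_{ij}-\gamma^{-1}E_{ji}),\qquad c\in\C,\quad \gamma\in G^c, \]
where the $E_{ij}$ are the elementary $r\times r$ matrices and $i=j$ is allowed.

The name is explained by the next proposition. Surgery is the method used in \cite{BD},\cite{ADH} to control the kernel of the uncoupled operator. Here we use the classical plumbing construction \cite{Fay},\cite{Corn} and keep the first order term.

\begin{prp}\label{plumb}
Let $M$ be a sum of $m$ necks. For every $g\ge m+r$ there is a Riemann surface of genus $g$ with a spin structure and a holomorphic $G^c$-bundle such that
\[ h(V)\le\dim\ker M_Z. \]
The parity and the topological type are the sums of those of the $r$ tori.
\end{prp}
\begin{prf}
By adding necks with $c=0$ we may assume that there are $g-1$ of them and that the graph with vertices $1,\dots,r$ which they define is connected. A small change in the coefficients does not increase the dimension of the kernel, so we may then assume that every $c$ is non-zero.

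In each torus take a disc over which the flat bundles are trivialized. For a neck $(i,j,\gamma,c)$ choose a point in the disc of the $i$th torus and one in that of the $j$th, with centred flat coordinates $z$ and $w$. All the points are to be distinct, and we choose $\rho$ so that the discs of radius $\rho$ around them are disjoint and lie in the trivializing discs. For small $t\ne0$ remove $|z|,|w|\le |tc|^2/\rho$ and identify the two remaining annuli by
\[ zw=(tc)^2,\qquad \sqrt{dw}=\sqrt{-1}\,tc\,z^{-1}\sqrt{dz}, \]
using the constant $\gamma$ to identify the principal bundles. This gives a connected surface $C_t$ of genus $r+(g-1)-(r-1)=g$. It is obtained from the tori by spin surgeries, so the parities add. Since $G^c$ is connected each $\gamma$ can be deformed to the identity, so the topological types add too.

On an annulus a zero mode has the two expansions $\sum a_nz^n\sqrt{dz}$ and $\sum b_nw^n\sqrt{dw}$, and the identification says that for $n\ge0$
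\begin{equation}\label{match}
a_{-n-1}=\sqrt{-1}\,(tc)^{2n+1}\gamma\, b_n,\qquad b_{-n-1}=-\sqrt{-1}\,(tc)^{2n+1}\gamma^{-1}a_n.
\end{equation}
Let $X$ be the complement in the tori of the discs of radius $\rho/4$, and use the $L^2$ inner product on $X$. A zero mode of norm one is bounded outside the discs of radius $\rho/2$ by a constant $B$ independent of $t$, and so $|a_n|,|b_n|\le B(2/\rho)^n$ for $n\ge0$. By (\ref{match}) the polar part of each expansion tends to zero with $t$, uniformly outside the disc of radius $\rho/8$. By the maximum principle the regular part is bounded on the disc of radius $\rho/2$.

Any sequence of such zero modes with $t\rightarrow0$ therefore has a subsequence which converges uniformly on $X$ to a section extending holomorphically over the discs. This limit is given by a vector $v=(v_1,\dots,v_r)\in Z$, and at the neck $(i,j,\gamma,c)$ we have $a_0\rightarrow v_i$ and $b_0\rightarrow v_j$.

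If a zero mode is $f\sqrt{du}$ on the $k$th torus and $y\in Z_k$, the Hermitian product $(f,y)\,du$ is a well-defined holomorphic 1-form on that component of $X$. By Stokes' theorem, the sum of the coefficients $a_{-1}$ and $b_{-1}$ which belong to this torus is orthogonal to $y$. Substitute (\ref{match}), divide by $\sqrt{-1}\,t$ and pass to the limit. The result is $M_Zv=0$. Orthonormal sets of zero modes have orthonormal limits, so $h(V)\le\dim\ker M_Z$ for all sufficiently small $t$.
\end{prf}

Zero modes can now be removed one at a time. As in the first order arguments of \cite{Anghel},\cite{Maier} and \cite[Proposition 2]{Hit}, the obstruction to their survival is an expression bilinear in two of them.

\begin{prp}\label{one}
Let $V$ be irreducible, and suppose that $\dim\ker M_Z\ge2$, or that $\dim\ker M_Z=1$ and $V$ is not orthogonal. Then there is a neck $N$ such that $\dim\ker (M+N)_Z<\dim\ker M_Z$.
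\end{prp}
\begin{prf}
Choose a non-zero linear form on $Z$ which annihilates the image of $M_Z$, and extend it by orthogonal projection to a form $\ell=(\ell_1,\dots,\ell_r)$ on $V^r$. If $\ell(Nv)\ne0$ for some neck $N$ and some $v\in\ker M_Z$, then adding a small multiple of $N$ increases the rank. Suppose not. Then every non-zero $v\in\ker M_Z$ satisfies
\[ \ell_i(\gamma v_j)=\ell_j(\gamma^{-1}v_i) \]
for all $i,j,\gamma$. The left hand side is a matrix coefficient of $V$, non-zero for some $i,j$, and the right hand side is one of $V^*$. Hence $V\cong V^*$, and there is an invariant non-degenerate form with $\langle x,y\rangle=\epsilon\langle y,x\rangle$, where $\epsilon=\pm1$.

Writing $\ell_i=\langle x_i,\cdot\,\rangle$, the identity becomes $\langle x_i,\gamma v_j\rangle=\epsilon\langle v_i,\gamma x_j\rangle$. The elements $\gamma$ span $\End V$, so $x\otimes v=\epsilon\, v\otimes x$ in $V^r\otimes V^r$. This forces $\epsilon=1$ and $v$ to be a multiple of $x$. Thus $V$ is orthogonal and the kernel is one-dimensional, contrary to hypothesis.
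\end{prf}

This proves the theorem with a genus which grows with $V$. To make it uniform we must first reduce the kernel to a size independent of $V$, using a number of necks independent of $V$.

\section{Tame operators}\label{tame}
In this section and the next, $V$ ranges over the representations which are either irreducible and orthogonal or of the form $U\oplus U^*$ with $U$ irreducible. Each has an invariant non-degenerate symmetric form $\langle\ ,\ \rangle$ as well as an invariant Hermitian form. We write $A^T$ for the transpose with respect to the first and $A^*$ for the adjoint with respect to the second. Projections and orthogonal complements refer to the Hermitian form. If $\gamma\in G^c$ then $\gamma^T=\gamma^{-1}$, and $\gamma^*$ is again given by an element of $G^c$. The word \emph{bounded} will always mean bounded by a constant which depends only on $G$.

Define subsets $\RR_0\subseteq\RR_1\subseteq\cdots$ of $\End V$ as follows. The set $\RR_0$ consists of the operators $c\gamma$ with $c\in\C$ and $\gamma\in G^c$, and $\RR_{k+1}$ consists of all $A+B$, $AB$ and (when it exists) $A^{-1}$ with $A,B\in\RR_k$. An operator, given for each $V$, is \emph{tame} if it lies in the closure of $\RR_k$ for some bounded $k$. A map $V^p\rightarrow V^q$ is tame if $p,q$ are bounded and its entries are tame.

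Sums, products, inverses, transposes and adjoints of tame operators are tame, and so are limits taken with $k$ fixed. For example $\xi=\lim (\exp(t\xi)-1)/t$ is tame for any $\xi$ in the complexified Lie algebra. A positive definite tame matrix can be inverted by block Gaussian elimination, so its inverse is tame. Hence if $A$ is any tame map, the projection onto its kernel
\[ \lim_{t\rightarrow0^+} t\,(t+A^*A)^{-1} \]
is tame.

Call a subspace $X\subseteq V^p$ tame if its projection is tame. Kernels of tame maps are tame subspaces, and so are orthogonal complements, intersections and direct sums of tame subspaces. A map between tame subspaces is tame if it is the restriction of a tame map, and a bilinear form is tame if it is the restriction of $\langle x,Ay\rangle$ with $A$ tame. We say that a tame space is \emph{nearly symplectic} if it has a tame skew form whose radical has bounded dimension.

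\begin{prp}\label{rules}
Let $X$ and $Y$ be tame spaces.
\begin{enumerate}
\item If there is a tame map $F:X\rightarrow Y$ whose kernel and cokernel have bounded dimension, then $X$ is nearly symplectic if and only if $Y$ is.
\item If there is a tame perfect pairing between $X$ and $Y$, then $X\oplus Y$ is nearly symplectic.
\item If $Y$ is nearly symplectic, then $X\oplus Y$ is nearly symplectic if and only if $X$ is.
\end{enumerate}
\end{prp}
\begin{prf}
For the first part pull back the form by $F$ or by its adjoint. For the second, if $\beta$ is the pairing, use $\beta(x,y')-\beta(x',y)$.

In the third part one direction is clear. For the other, let $\omega$ be the form on $X\oplus Y$ and $\omega'$ the form on $Y$. The radical of $\omega'$ is tame, and by the first part we may replace $Y$ by its orthogonal complement and so assume that $\omega'$ is non-degenerate. For general $t$ the form $\omega+t\omega'$ is non-degenerate on $Y$ and its radical on $X\oplus Y$ has dimension no larger than that of $\omega$. The annihilator of $Y$ under this form is tame, being the kernel of a tame map. The restriction of the form to it has the same radical, and it projects isomorphically onto $X$. Now apply the first part again.
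\end{prf}

The reason for these definitions is that tame skew forms can be produced by necks, at the cost of some auxiliary tori. This rests on the linearization of non-commutative rational expressions, a device which goes back to Higman \cite{Hig} (see also \cite{Cohn}).

\begin{prp}\label{linear}
Suppose that the space $Z\subseteq V^r$ of zero modes of $r$ tori is nearly symplectic. Then there are a bounded integer $k$ and a sum $M$ of a bounded number of necks on $V^{r+2k}$ such that $M_{Z\oplus V^{2k}}$ has kernel of bounded dimension.
\end{prp}
\begin{prf}
The form on $Z$ can be written as $\langle x,(A-A^T)y\rangle$ with $A$ tame. A small change in $A$ does not increase the dimension of the radical, so we may assume that the entries of $A$ lie in $\RR_l$, with $l$ bounded, and not merely in its closure.

We claim that $A=pL^{-1}q$, where $p$ and $q$ are matrices of scalars and $L$ is an invertible matrix of bounded size with entries in $\RR_0$. This holds for $c\gamma=c(\gamma^{-1})^{-1}$. Given such expressions for two operators, their sum, their product and the inverse of the first are obtained from blocks of the inverses of
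\[
\begin{pmatrix} L_1&0\\ 0&L_2\end{pmatrix}\qquad
\begin{pmatrix} L_1&-q_1p_2\\ 0&L_2\end{pmatrix}\qquad
\begin{pmatrix} L_1&q_1\\ -p_1&0\end{pmatrix}
\]
respectively. So the claim holds for each entry of $A$, and a block diagonal matrix gives it for $A$ itself.

Let $k$ be the size of $L$ and put
\[ M=\begin{pmatrix} 0&p&-q^T\\ -p^T&0&L^T\\ q&-L&0\end{pmatrix}. \]
The diagonal entries are zero, and opposite each entry $c\gamma$ is the entry $-c\gamma^{-1}$. So $M$ is a sum of a bounded number of necks. A vector $(x,y,z)\in Z\oplus V^k\oplus V^k$ is in the kernel in question exactly when $Ly=qx$, $L^Tz=p^Tx$ and
\[ py-q^Tz=(A-A^T)x \]
has zero projection onto $Z$. Each $Z_i$ is a joint eigenspace of elements of $G$ with eigenvalues $\pm1$, so its orthogonal complement is the same for the Hermitian and the symmetric form. The kernel is therefore isomorphic to the radical of the skew form on $Z$.
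\end{prf}

\section{Weight spaces}\label{weights}
\subsection{Periodic sets of weights}
Fix a maximal torus $T\subset G$ with character lattice $\Lambda$, Weyl group $W$ and a set $\Phi^+$ of positive roots. A subset of a lattice is called a \emph{Presburger set} if it is a finite Boolean combination of rational affine half-spaces and cosets of subgroups of finite index. We need one fact about these sets, proved for vector partition functions in \cite{Sturm} and in general in \cite{Woods}:

\begin{quote}
If $S\subseteq\Z^p\times\Z^q$ is a Presburger set whose fibres over $\Z^p$ are finite, then $\Z^p$ is a finite disjoint union of Presburger sets on each of which the cardinality of the fibre is given by a polynomial with rational coefficients.
\end{quote}

Clearing denominators, we see that the set of points whose fibre has odd cardinality is again a Presburger set.

If $\Omega\subseteq\Lambda$ is a Presburger set, chosen independently of $V$, then the sum of weight spaces
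\[ V(\Omega)=\bigoplus_{\mu\in\Omega}V_\mu \]
is tame. For a coset, the projection is a linear combination of the elements of a finite subgroup of $T$. A half-space can be written as $\mu(\xi)<s$, where $\xi$ is a cocharacter and $s\in\frac12+\Z$, and then the projection is the limit of $(1+t^{-s}\xi(t))^{-1}$ as $t\rightarrow+\infty$.

Call a function $f:\Lambda\rightarrow\N$ \emph{admissible} if it is independent of $V$, takes finitely many values and has Presburger level sets. We then have a tame space
\[ V(f)=\bigoplus_{i\ge1}V(\{f\ge i\}), \]
which contains $f(\mu)$ copies of $V_\mu$. Permuting the copies over each common level set gives a tame isomorphism $V(f)\oplus V(f')\cong V(f+f')$.

\subsection{Lie algebra cohomology}
Let $w_0$ be the longest element of $W$. The involution $\iota=-w_0$ permutes the positive roots. The following is the main step in the proof.

\begin{prp}\label{kostant}
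If $f$ is admissible, invariant under $\iota$ and supported on the dominant weights, then $V(f)$ is nearly symplectic.
\end{prp}
\begin{prf}
If $n\in G$ represents $w_0$, the form $\langle x,ny\rangle$ pairs $V_\mu$ perfectly with $V_{\iota\mu}$. So by Proposition \ref{rules}(2),
\begin{equation}\label{double}
V(m)\oplus V(m)\ \mbox{ is nearly symplectic}
\end{equation}
for any admissible $\iota$-invariant function $m$.

Let $P(\mu)$ be Kostant's partition function, the number of ways of writing $\mu$ as a combination of the positive roots with coefficients in $\N$, and put
\[ \phi(\mu)=\sum_\nu f(\nu)P(\mu-\nu). \]
The sum is finite because only finitely many dominant weights lie below $\mu$. It counts the triples $(\nu,i,(n_\alpha))$ with $1\le i\le f(\nu)$, $n_\alpha\ge0$ and $\nu+\sum n_\alpha\alpha=\mu$. Hence
\[ \Omega=\{\mu\in\Lambda:\phi(\mu)\mbox{ is odd}\} \]
is a Presburger set, and it is invariant under $\iota$. For $S\subseteq\Phi^+$ let $\sigma_S$ be the sum of the roots in $S$. The generating function of $P$ is $\prod(1-e^\alpha)^{-1}$, so
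\begin{equation}\label{invert}
f(\nu)=\sum_{S\subseteq\Phi^+}(-1)^{|S|}\phi(\nu-\sigma_S).
\end{equation}
Let $m_+(\nu)$ be the number of subsets $S$ of even cardinality with $\nu-\sigma_S\in\Omega$, and $m_-(\nu)$ the number of odd cardinality. These functions are admissible and $\iota$-invariant. Reducing (\ref{invert}) mod 2 gives
\begin{equation}\label{parity}
f+m_++m_-=2m,
\end{equation}
where $m$ is also admissible and $\iota$-invariant.

Now let ${\mathfrak n}$ be the sum of the positive root spaces, and consider the complex $\bigwedge{\mathfrak n}^*\otimes V$ which computes $H^*({\mathfrak n},V)$. It is a sum of copies of $V$ indexed by the subsets $S$, and in the copy labelled by $S$ the subspace $V_\nu$ has weight $\nu-\sigma_S$. The differential $d$ preserves weights. Its entries are scalars and root vectors, so it is tame. The weights lying in $\Omega$ form a direct summand of the complex, whose even and odd parts are $V(m_+)$ and $V(m_-)$.

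By Kostant's theorem \cite{Kos}, the cohomology of ${\mathfrak n}$ with coefficients in any irreducible representation has total dimension $|W|$. The tame map
\[ d+d^*:V(m_+)\rightarrow V(m_-) \]
therefore has kernel and cokernel of total dimension at most $2|W|$. From (\ref{double}) for $m_+$ and Proposition \ref{rules}(1) it follows that $V(m_+)\oplus V(m_-)$ is nearly symplectic. By (\ref{parity}) and (\ref{double}) so is $V(f)\oplus V(m_+)\oplus V(m_-)$, and Proposition \ref{rules}(3) gives the result.
\end{prf}

\subsection{The odd and even tori}
We shall use just two kinds of torus. The \emph{odd torus} has the odd spin structure and trivial holonomy, and its space of zero modes is $V$ itself.

The \emph{even torus} carries the topological type. Regard this as a central element $\zeta$ of the universal cover $\tilde G$, and let $w\in W$ be a Coxeter element, represented by $\tilde b\in\tilde G$. Since $w$ has no eigenvalue $1$, taking the commutator with $\tilde b$ is an isogeny of the maximal torus of $\tilde G$. So, as in \cite{Goto}, we have $\zeta=[\tilde a,\tilde b]$ with $\tilde a$ of finite order in that torus. The images $a,b\in G$ commute and define a flat bundle of type $\zeta$. With the even spin structure $(-1,+1)$ the zero modes are
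\[ Z_\zeta=\{v\in V: av=-v,\ bv=v\}. \]
We fix one such pair $a,b$ for each of the finitely many $\zeta$.

\begin{prp}\label{tori}
The spaces $V$ and $Z_\zeta$ are nearly symplectic.
\end{prp}
\begin{prf}
Choose a basis of $\Lambda$ and order the weights lexicographically. The positive and negative weight spaces are perfectly paired. The zero weight space is nearly symplectic by Proposition \ref{kostant}, applied to the characteristic function of $\{0\}$. This deals with $V$.

The space $Z_\zeta$ is tame, being a kernel. The weights with $\mu(a)=-1$ form a Presburger set which is preserved by $w$ and by $-1$, and does not contain zero. We have $Z_\zeta=\bigoplus Z_O$, where $O$ runs over the orbits of $w$ in this set. If $O$ has length $k$ and $\mu\in O$, then taking the component of weight $\mu$ identifies $Z_O$ with the fixed space of $b^k$ on $V_\mu$. The sets of weights used below are defined by finitely many comparisons between the $\pm w^i\mu$, and so are Presburger sets.

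The symmetric form pairs $Z_O$ perfectly with $Z_{-O}$. Divide the orbits with $O\ne-O$ into two classes by comparing the largest elements of $O$ and $-O$. Proposition \ref{rules}(2) shows that their total contribution is nearly symplectic, so by Proposition \ref{rules}(3) we may discard it.

If $O=-O$ then, since its elements are non-zero, $O$ has even length $2j$ and $w^j\mu=-\mu$ for $\mu\in O$. Let $\Omega_j$ be the set of largest elements of such orbits of length $2j$. On $V(\Omega_j)$ the skew form
\[ \langle x,(b^j-b^{-j})y\rangle \]
pairs each weight space with itself, and its radical is the fixed space of $b^{2j}$. This radical is tamely isomorphic to the sum of the corresponding $Z_O$, and on its orthogonal complement the form is non-degenerate. By Proposition \ref{rules} it remains to prove that $V(\Omega)$ is nearly symplectic, where $\Omega$ is the union of the finitely many non-empty $\Omega_j$.

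List the elements of $W$ and divide $\Omega$ into pieces according to the first one which makes the weight dominant. Applying a representative of that element to each piece gives a tame isomorphism $V(\Omega)\cong V(f)$, where $f(\nu)=|\Omega\cap W\nu|$ for dominant $\nu$ and $f=0$ elsewhere. If $f(\nu)\ne0$ then $\nu$ is conjugate to $-\nu$, which for a dominant weight means $\iota\nu=\nu$. So $f$ satisfies the hypotheses of Proposition \ref{kostant}.
\end{prf}

\subsection{Proof of the theorem}
Let $U$ be an irreducible representation. Put $V=U$ if it is orthogonal and $V=U\oplus U^*$ otherwise. For an even spin structure start with the even torus of the required topological type, and for an odd spin structure take one odd torus as well. The space of zero modes is $Z_\zeta$ or $Z_\zeta\oplus V$, and is nearly symplectic by Proposition \ref{tori}.

Proposition \ref{linear} adds a bounded even number of odd tori, which changes neither the parity nor the topological type. It provides a bounded number of necks for which the kernel has bounded dimension. The necks and the projections preserve each summand of $V$, so the same bound holds for $U$.

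Now apply Proposition \ref{one} to $U$, a bounded number of times. We arrive at $r$ tori and $m$ necks, with $r$ and $m$ bounded, for which the kernel is zero if $U$ is not orthogonal and has dimension at most one if it is. Let $g_0$ be a bound for $m+r$. For every $g\ge g_0$, Proposition \ref{plumb} gives the example required in Section 2, and Theorem \ref{main} is proved.

\section{Examples in low genus}
Some restriction on the genus is needed. On a torus consider a flat bundle with general holonomy $a,b\in T$. The line bundles defined by the roots are non-trivial and have no cohomology, so every small deformation of the bundle again reduces to $T^c$. For the odd spin structure all of these bundles have $h(V)\ge\dim V_0$, and for a group such as $SU(3)$ this is unbounded as $V$ varies.

On the other hand, for a given representation the construction of Section \ref{join} may work in a much smaller genus than $g_0$.

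\begin{prp}
For the topologically trivial bundle the conclusion of Theorem \ref{main} holds
\begin{enumerate}
\item for an irreducible representation $V$, in every genus $g\ge1+\dim V_0$;
\item for the adjoint representation of a simple group, in every genus $g\ge2$.
\end{enumerate}
\end{prp}
\begin{prf}
Take a single torus with general holonomy in $T$, so that $Z=0$ for an even spin structure and $Z=V_0$ for the odd one. The first part follows from Propositions \ref{one} and \ref{plumb}, starting with $M=0$.

For the second part $V_0$ is the Cartan subalgebra. Use one neck, with $\gamma$ a representative of $w\in W$. The kernel is then the sum of the $\pm1$ eigenspaces of $w$. A Coxeter element has eigenvalues $\exp(2\pi\sqrt{-1}\,e/h)$, where $h$ is the Coxeter number and $e$ runs over the exponents. These satisfy $0<e<h$ and are distinct except in type $D_{2k}$, so apart from that case the kernel has dimension at most one. For $D_{2k}$ take instead the product of two negative cycles of lengths $2k-2$ and $2$. Its characteristic polynomial $(x^{2k-2}+1)(x^2+1)$ has no real roots.
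\end{prf}

We know of no example in which the conclusion of the theorem fails in genus $2$.

\end{document}
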